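\documentclass[reprint,nofootinbib,amsmath,amssymb,aps,prd]{revtex4-1}
\begin{document}

\title{A Minimum Signal in Fixed Target Searches for Dark Forces\\ at SeaQuest and SHiP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A proton beam dump is a copious source of $\eta$ and $\eta'$ mesons, whose
radiative decays can yield a long-lived, spin-one boson $X$. Existing
projections for such searches either adopt a model of its couplings or leave
its production rate free. We show that this rate has a minimum if $X$ decays to
$\pi^+\pi^-$. Unitarity and CPT invariance imply
${\cal B}(\eta^{(\prime)}\to\gamma X)\ge(\pi/2)\,\Gamma(X\to\pi^+\pi^-)\,
d{\cal B}(\eta^{(\prime)}\to\gamma\pi^+\pi^-)/dm$, up to two corrections that we
bound explicitly. The last factor is measured, no portal need be specified, and
the bound can be saturated. For benchmark meson spectra and acceptance, the
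minimum rate alone gives ten or more pion pairs, within a window of lifetimes,
for masses from 300 to 850 MeV at SHiP and at a high-luminosity SeaQuest. A null
result could thus exclude a region of mass and lifetime for all these portals at
once.
\end{abstract}

\maketitle

\section{Introduction}

Dark matter may belong to a light hidden sector with forces of its own. Beam
dumps are well suited to finding the carriers of such forces, because an intense
beam compensates for a feeble coupling and a thick shield removes most Standard
Model (SM) particles~\cite{BEST,BPR}. The signal depends on both the production
rate of the new particle and its lifetime, and the relation between the two is
ordinarily supplied by a model.

Gardner, Holt, and Tadepalli~\cite{GHT} showed that the short dump of the
SeaQuest experiment at Fermilab is favorable for these searches. In addition to
dark photons, they studied a hadronically coupled boson, the $\rho'$, in the
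chain $\eta\to\gamma\rho'\to\gamma\pi^+\pi^-$. They proposed it as a
representative of the many portals that lead to pion pairs. The SeaQuest program
has since been developed in detail~\cite{BGST,DarkQuest}, and SHiP has been
approved at CERN~\cite{SHiP}. Limits can now be recast to general vector and
axial quark currents~\cite{DarkCast,Foguel,Baruch,EK}. Dark photon production has
been reassessed~\cite{KO} and tied to dilepton data~\cite{AB}. All of these
predictions require the couplings as input. Analyses that avoid this input treat
the production branching ratio as an independent
parameter~\cite{Dobrich,Beltran}, so that they exclude no mass or lifetime
outright.

In this paper we show that the production rate is bounded from below. The decays
$P\to\gamma\pi^+\pi^-$, with $P=\eta,\eta'$, are known to occur. If a spin-one
boson $X$ of mass $m$ can decay to two pions, then these pions can also fuse into
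$X$. This contribution is absorptive, and no dispersive contribution can cancel
it. We find
\begin{eqnarray}
{\cal B}(P\to\gamma X)&\ge&(1-\zeta)^2\,{\cal B}_{\rm min}\,,\nonumber\\
{\cal B}_{\rm min}&\equiv&\frac{\pi}{2}\,\Gamma_{\pi\pi}\,b_P(m)\,,
\label{main}
\end{eqnarray}
where $\Gamma_{\pi\pi}=\Gamma(X\to\pi^+\pi^-)$ and $b_P(m)$ is the $p$-wave part
of $d{\cal B}(P\to\gamma\pi^+\pi^-)/dm_{\pi\pi}$ at $m_{\pi\pi}=m$. The quantity
$\zeta$, defined in Eq.~(\ref{zeta}) and taken to be less than one, accounts for
all other intermediate states. We estimate it to be a few percent for a boson
whose visible decays are to pions. The bound holds for an elementary or composite
$X$, for operators of any dimension, and with or without invisible decays. It
extends the pion pair search of Ref.~\cite{GHT} from one model to this entire
class.

The method has well-known antecedents. Absorptive parts give the unitarity bounds
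on $\eta\to\ell^+\ell^-$ and $K_L\to\mu^+\mu^-$~\cite{GY,Sehgal,MRS}. The
calculation closest to ours is that of Hanhart {\it et al.}~\cite{Hanhart}, who
obtained the two-pion discontinuity of the $\eta\to\gamma\gamma^*$ form factor
from $\eta\to\gamma\pi^+\pi^-$; see also Ref.~\cite{Holz}. The single-channel
case is related to Fano's theory of a level embedded in a continuum~\cite{Fano}.
To our knowledge these ideas have not been used to set a minimum production rate
for a long-lived particle.

We first recall the portals in question and explain why no single one of them
represents the rest. We then collect the SM spectra, derive Eq.~(\ref{main}), and
show that it can be saturated. Last, we estimate the resulting signals at
SeaQuest and SHiP.

\section{Hidden Sector Portals to Pion Pairs}
\label{sec:portals}

The simplest portal to pions is a coupling to the light-quark currents,
\begin{equation}
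{\cal L}=X_\mu\left(g_u\bar u\gamma^\mu u+g_d\bar d\gamma^\mu d
+g_s\bar s\gamma^\mu s\right)\,.
\label{currents}
\end{equation}
It describes the hadronic couplings of a dark photon, of isospin-breaking
variants of the $B$ boson~\cite{Tulin,GHT}, and the vector couplings of a
leptophobic $Z'$~\cite{DF}. In the isospin limit $\Gamma_{\pi\pi}$ depends only
on $g_u-g_d$. The production amplitude depends on all three couplings. In the
vector-meson dominance form used for recasting~\cite{DarkCast,EK} it is
\begin{eqnarray}
{\cal M}(\eta\to\gamma X)&\propto&9(g_u-g_d)\,{\rm BW}_\rho
+3(g_u+g_d)\,{\rm BW}_\omega\nonumber\\
&&+\,6g_s\,{\rm BW}_\phi\,,
\label{vmd}
\end{eqnarray}
where the Breit-Wigner factors are normalized to one at $m=0$. For $m=400$ MeV
and $g_u=-g_d$, the real part vanishes at $g_s\approx-1.7\,(g_u-g_d)$, while
$\Gamma_{\pi\pi}$ is unchanged. Couplings of ordinary relative size can therefore
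remove almost all of the $\eta$ signal. What survives in Eq.~(\ref{vmd}) depends
on the line shapes assumed.

Portals of higher dimension, including the non-Abelian ones of
Refs.~\cite{GH,GHT}, allow still more freedom. At low energies they can generate
\begin{equation}
{\cal L}_\kappa=\sum_{P=\eta,\eta'}\frac{\kappa_P}{4}\,P\,
\varepsilon^{\mu\nu\rho\sigma}F_{\mu\nu}X_{\rho\sigma}\,,
\label{contact}
\end{equation}
with real coefficients $\kappa_P$ that bear no fixed relation to
$\Gamma_{\pi\pi}$. A contour computed for the $\rho'$ therefore need not apply to
another boson with the same mass, lifetime, and decay mode.

We do not assume Eq.~(\ref{currents}) or Eq.~(\ref{contact}) in deriving the
bound. We assume only the following.
\begin{itemize}
\item $X$ is a neutral, self-conjugate particle of spin one, with
$2M_\pi<m<M_P$.
\item $X$ is long lived on hadronic time scales, and the hidden sector couples to
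the SM weakly enough that we can work to first order in the portal. Interactions
within the hidden sector may be strong.
\item The theory is unitary, and Lorentz and CPT invariant.
\end{itemize}
The portal may break parity, charge conjugation, CP, and isospin.

\section{Producing Hidden Vectors in Radiative Decays}

\subsection{The decays $\eta^{(\prime)}\to\gamma\pi^+\pi^-$}

We begin with the SM input. Charge conjugation requires the pions in
$P\to\gamma\pi^+\pi^-$ to be in an odd partial wave, and the data are well
described by the $p$-wave alone~\cite{KLOE,BESIII}. The spectrum has the
form~\cite{Stollenwerk}
\begin{equation}
b_P(m)=C_P\,k^3p^3\,|a_P(m^2)|^2\,,
\label{spec}
\end{equation}
with $k=(M_P^2-m^2)/2M_P$ and $p=(m^2/4-M_\pi^2)^{1/2}$. For numerical work we
use
\begin{equation}
a_\eta=(1+\alpha_\eta s)\,G_\rho(s)\,,\qquad a_{\eta'}=G_\rho(s)-0.28\,.
\end{equation}
Here $G_\rho$ is the Gounaris-Sakurai function~\cite{GS}, with $G_\rho(0)=1$,
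$M_\rho=774.34$ MeV, and $\Gamma_\rho=150.85$ MeV. The slope
$\alpha_\eta=1.32\,{\rm GeV}^{-2}$ is that measured by KLOE~\cite{KLOE}. The
$\eta'$ amplitude is the BESIII fit with a box-anomaly term~\cite{BESIII}, from
which we have dropped the small $\omega$ contribution.

The integrals of $k^3p^3|a_P|^2$ over $m$ are $2.57\times10^{-6}$ GeV$^7$ for the
$\eta$ and $1.52\times10^{-3}$ GeV$^7$ for the $\eta'$. We fix $C_P$ from the
branching ratios, $4.28\%$ and $29.5\%$ respectively~\cite{PDG}. The resulting
values of $b_P$ appear in Table~\ref{tab}. We expect them to be accurate to some
10--15\%. The bound itself does not depend on this parametrization, since it
involves only the measured spectrum.

\subsection{The decays $\eta^{(\prime)}\to\gamma X$}
\label{sec:proof}

We write $S=1+iT$ and let $d\Phi_n$ be the invariant phase space of a state $n$,
including $(2\pi)^4\delta^4$ and any symmetry factor. We treat $X$, as well as
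any $\pi^0$ or $\eta$ among the decay products, as stable. Since $P$ has no spin,
the photon and $X$ have the same helicity $h=\pm1$ in its rest frame. We define
\begin{equation}
A_h={\cal M}(P\to\gamma_hX_h)\,,\quad \bar A_h={\cal M}(\gamma_hX_h\to P)\,.
\end{equation}
For any pair $V=(V_+,V_-)$ we introduce the norm
\begin{equation}
\|V\|^2=\frac{\Phi_2}{2M_P\Gamma_P}\sum_h|V_h|^2\,,\quad
\Phi_2=\frac{1-m^2/M_P^2}{8\pi}\,,
\end{equation}
so that $\|A\|^2={\cal B}(P\to\gamma X)$. CPT invariance gives
$|\bar A_h|=|A_{-h}|$, and hence
\begin{equation}
\|A-\bar A^*\|\le\|A\|+\|\bar A\|=2\|A\|\,.
\label{cpt}
\end{equation}

For a narrow state $P$, the relation $T-T^\dagger=iT^\dagger T$
reads~\cite{Weinberg}
\begin{equation}
A_h-\bar A_h^*=i\sum_n\!\int\! d\Phi_n\,
{\cal M}(\gamma_hX_h\to n)^*{\cal M}(P\to n)\,,
\label{unit}
\end{equation}
where the $P$ pole is omitted from the first factor. The narrow width
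approximation is excellent here, as $\Gamma_P/M_P$ is $2\times10^{-6}$ for the
$\eta$ and $2\times10^{-4}$ for the $\eta'$.

The amplitude for $\gamma X\to n$ has two parts. In the disconnected part the
photon is a spectator while $X\to f$, so that $n=\gamma f$. In the connected
part, ${\cal M}_c$, the photon interacts. Thus
\begin{equation}
A_h-\bar A_h^*=i\sum_fD_h^f+i\sum_nR_h^n\,,
\label{split}
\end{equation}
where
\begin{eqnarray}
D_h^f&=&\int d\Phi_f\,{\cal M}(X_h\to f)^*{\cal M}(P\to\gamma_hf)\,,\\
R_h^n&=&\int d\Phi_n\,{\cal M}_c(\gamma_hX_h\to n)^*{\cal M}(P\to n)\,,
\end{eqnarray}
and $f$ has invariant mass $m$. We now evaluate or bound each term.

The two factors in $D^f_h$ are normalized by observables. The first satisfies
\begin{equation}
\int d\Phi_f\,|{\cal M}(X_h\to f)|^2=2m\,\Gamma_f
\label{width}
\end{equation}
for either helicity, where $\Gamma_f=\Gamma(X\to f)$. For the second we use
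$d\Phi_{\gamma f}=(dm^2/2\pi)\,d\Phi_2\,d\Phi_f$. The spectrum
$b_P^f=d{\cal B}(P\to\gamma f)/dm$ is then
\begin{equation}
b_P^f=\frac{m}{\pi}\,\frac{\Phi_2}{2M_P\Gamma_P}
\sum_h\int d\Phi_f\,|{\cal M}(P\to\gamma_hf)|^2\,.
\label{bf}
\end{equation}
If $f$ contains photons, each photon in the event is counted in turn as the
spectator. The Cauchy-Schwarz inequality, with Eqs.~(\ref{width}) and (\ref{bf}),
yields
\begin{equation}
\|D^f\|^2\le2\pi\,\Gamma_f\,b_P^f\,.
\label{cs}
\end{equation}
The same inequality holds if $f$ stands for any set of channels.

For $f=\pi^+\pi^-$ we obtain an equality, because two spinless particles have
only one state of given $J$ and $J_z$. In the rest frame of the pair, with the
$z$ axis opposite to the photon, rotational invariance gives
\begin{eqnarray}
{\cal M}(X_h\to\pi^+\pi^-)&=&c_X\,Y_{1h}(\hat p)\,,\nonumber\\
{\cal M}(P\to\gamma_h\pi^+\pi^-)&=&\sum_Lc_{Lh}\,Y_{Lh}(\hat p)\,.
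\label{waves}
\end{eqnarray}
Only $L=1$ contributes to $D_h^{\pi\pi}$, and that term is proportional to the
$X$ decay amplitude, whatever the portal. Therefore
\begin{equation}
\|D^{\pi\pi}\|^2=2\pi\,\Gamma_{\pi\pi}\,b_P=4\,{\cal B}_{\rm min}\,.
\label{eq}
\end{equation}

We collect all other SM channels into $\bar D$, and let $\bar\Gamma$ and
$\bar b_P$ be the corresponding sums of $\Gamma_f$ and $b_P^f$.
Equation~(\ref{cs}) gives $\|\bar D\|^2\le2\pi\bar\Gamma\bar b_P$. Channels with
hidden-sector particles need not be included. For these, $b_P^f$ is itself of
second order in the portal, so that $\|D^f\|$ is smaller than $\|D^{\pi\pi}\|$ by
a further power of the portal coupling. Invisible decays of $X$ thus do not
weaken the bound.

Only the $J=0$ projection ${\cal M}_c^{(0)}$ of the connected amplitude enters
$R^n_h$. A second use of the Cauchy-Schwarz inequality gives
\begin{eqnarray}
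\|R^n\|^2&\le&{\cal B}(P\to n)\,w_n\,,\nonumber\\
w_n&\equiv&\Phi_2\sum_h\int d\Phi_n\,|{\cal M}_c^{(0)}(\gamma_hX_h\to n)|^2\,.
\label{rem}
\end{eqnarray}
Here $w_n$ is the probability, summed over $h$, for a $\gamma X$ pair with $J=0$
and energy $M_P$ to scatter nonresonantly into $n$.

Combining Eqs.~(\ref{cpt}) and (\ref{split}) with the triangle inequality, we
have
\begin{equation}
2\|A\|\ge\|D^{\pi\pi}\|-\|\bar D\|-\sum_n\|R^n\|\,.
\end{equation}
Inserting Eqs.~(\ref{cs}), (\ref{eq}), and (\ref{rem}) gives
$\sqrt{{\cal B}(P\to\gamma X)}\ge(1-\zeta)\sqrt{{\cal B}_{\rm min}}$, with
\begin{equation}
\zeta=\left(\frac{\bar\Gamma\,\bar b_P}{\Gamma_{\pi\pi}\,b_P}\right)^{1/2}
+\sum_n\left(\frac{{\cal B}(P\to n)\,w_n}{2\pi\,\Gamma_{\pi\pi}\,b_P}\right)^{1/2}.
\label{zeta}
\end{equation}
This establishes Eq.~(\ref{main}). The fusion of the pions takes place within a
hadronic distance of the meson decay, so that it is unaffected by the surrounding
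iron.

\subsubsection{On the size of $\zeta$}

The derivation is complete as it stands. The numerical size of $\zeta$, to which
we now turn, is an estimate.

The first term in Eq.~(\ref{zeta}) is small because pions dominate the radiative
spectrum. For the $\eta$ at $m=400$ MeV we have $b_\eta=0.30$ GeV$^{-1}$. The
channels $e^+e^-$ and $\mu^+\mu^-$ together contribute $1.3\times10^{-3}$
GeV$^{-1}$ to $\bar b_\eta$, as follows from the Dalitz formula~\cite{GHT}. The
channel $\pi^0\gamma$ adds roughly $2\times10^{-3}$ GeV$^{-1}$, given
${\cal B}(\eta\to\pi^0\gamma\gamma)\approx2.6\times10^{-4}$~\cite{PDG}. The first
term is therefore about $0.1\,(\bar\Gamma/\Gamma_{\pi\pi})^{1/2}$. It is
negligible for a leptophobic isovector boson, and it is near $0.1$ if the other
visible modes are as frequent as $\pi^+\pi^-$. The $\eta'$ behaves similarly,
except near the $\omega$ mass, where $\bar b_{\eta'}$ is comparable to
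$b_{\eta'}$.

The second term is the analog of the three-pion correction to the
$K_L\to\mu^+\mu^-$ bound~\cite{MRS}. For the $\eta$ it is formally of higher
order, since each ${\cal M}(\eta\to n)$ is suppressed by isospin breaking or by
$e$, in addition to the factor of $e$ in ${\cal M}_c$. The leading channels are
$\eta\to3\pi$ and $\eta'\to\eta\pi\pi$; the others carry more powers of $e$ or
have small branching ratios. Both have a small phase space,
$\Phi_3\approx6\times10^{-6}$ GeV$^2$. We define $g$ by
$\Gamma_{\pi\pi}=g^2p^3/6\pi m^2$ and write
\begin{equation}
|{\cal M}_c^{(0)}|=c\,\frac{e\,g\,M_P^2}{4\pi^2f_\pi^3}\,,\qquad
f_\pi=92.2\ {\rm MeV}\,.
\end{equation}
The value $c=1$ corresponds to an anomalous vertex with every momentum replaced
by $M_P$, which is generous. With
$\sum_nw_n\approx2\Phi_2\Phi_3|{\cal M}_c^{(0)}|^2$, the second term is at most
$0.03\,c$ for the $\eta$ at 400 MeV and $0.02\,c$ for the $\eta'$ at 750 MeV. For
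the dominant parent it stays below $0.1\,c$ from 350 to 850 MeV, and it rises to
$0.4\,c$ at 300 MeV. Away from threshold, evading the bound in this way would
require a coupling of $X$ to a photon and three mesons that is at least ten times
this estimate and is also tuned against $D^{\pi\pi}$.

\subsubsection{On saturating the bound}

The coefficient $\pi/2$ cannot be increased. Consider Eq.~(\ref{currents}) with
$g_u=-g_d$ and $g_s=0$, together with Eq.~(\ref{contact}) for those mesons
heavier than $X$. This theory conserves parity and time reversal. There is
consequently one independent amplitude for each $P$, and we can choose phases so
that $\bar A_h=A_h$. Equation~(\ref{split}) then fixes ${\rm Im}\,A_h$.

The operator in Eq.~(\ref{contact}) shifts ${\rm Re}\,A_h$ by an amount
proportional to $\kappa_P$. It affects the decay of $X$ only through a virtual
$P$, at relative order $\Gamma_P/M_P$ or less. We can thus choose $g_u$ to give
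any desired $\Gamma_{\pi\pi}$, and then choose each $\kappa_P$ so that
${\rm Re}\,A_h=0$. Equation~(\ref{cpt}) becomes an equality, and the triangle
inequality gives
\begin{equation}
{\cal B}(P\to\gamma X)\le(1+\zeta)^2\,{\cal B}_{\rm min}\,.
\end{equation}
To the accuracy set by $\zeta$, ${\cal B}_{\rm min}$ is the least possible
branching ratio, for both mesons at once.

\subsection{The decays $\eta\to\gamma A'$ and $\eta\to\gamma\rho'$}

We can check the normalization in three ways. First, for a dark photon $A'$ with
mixing $\varepsilon$ one has
$\Gamma(\eta\to\gamma A')=2\varepsilon^2(1-m^2/M_\eta^2)^3|F_\eta|^2
\Gamma(\eta\to\gamma\gamma)$, where $F_\eta$ is the transition form factor. We
write the SM spectrum as
$d\Gamma/dm=k^3p^3|{\cal A}|^2/48\pi^3$ and set $\beta=2p/m$. The two-pion cut of
Ref.~\cite{Hanhart} is then
\begin{equation}
|{\rm Im}\,F_\eta|=\frac{e\,m^2\beta^3\,|{\cal A}F_\pi|}{96\pi A_{\gamma\gamma}}\,,
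\quad A_{\gamma\gamma}^2=\frac{64\pi\,\Gamma(\eta\to\gamma\gamma)}{M_\eta^3}\,,
\end{equation}
with $F_\pi$ the pion form factor. Its contribution to the width is
\begin{equation}
\frac{\varepsilon^2e^2\,k^3m^4\beta^6\,|{\cal A}F_\pi|^2}{36864\,\pi^3}\,.
\end{equation}
This equals $(\pi/2)\,\Gamma_{\pi\pi}\,d\Gamma/dm$ with
$\Gamma_{\pi\pi}=\varepsilon^2e^2m\beta^3|F_\pi|^2/48\pi$, as it should.

Second, we can insert into Eq.~(\ref{main}) the SM spectrum and the $\rho'$ width
of Ref.~\cite{GHT}, and compare with the production rate given there. With
$\Pi=g_\rho^2m^2\beta^3/48\pi$, where $g_\rho$ is the $\rho\pi\pi$ coupling, we
find
\begin{equation}
\frac{{\cal B}_{\rm min}}{{\cal B}(\eta\to\gamma\rho')}
=\frac{\Pi^2}{(M_\rho^2-m^2)^2+\Pi^2}=\sin^2\delta_1\,.
\label{ratio}
\end{equation}
Here $\delta_1$ is the $p$-wave $\pi\pi$ phase shift of that model. The ratio is
about $10^{-3}$ at 400 MeV, so that the $\rho'$ lies well above the minimum
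there. For the $\eta'$ near $m=M_\rho$, pure $\rho$ dominance saturates the
bound.

Third, suppose that $\pi^+\pi^-$ is the only open channel and that time reversal
holds. We can then regard $X$ as a resonance of width $\Gamma$ in the pion
spectrum. Watson's theorem requires that it multiply the SM amplitude by Fano's
factor~\cite{Fano},
\begin{equation}
\frac{u+q}{u+i}=1+\frac{q-i}{u+i}\,,\qquad u=\frac{2(m_{\pi\pi}-m)}{\Gamma}\,,
\end{equation}
with $q$ real. The pole term describes the delayed decays. Integrating its square
over $m_{\pi\pi}$ gives $(\pi/2)\,\Gamma\,b_P\,(1+q^2)$. The portal determines
only $q$, and the minimum occurs at $q=0$.

\section{Experimental Prospects}

We now convert the bound into event numbers. The inequalities in the first
subsection hold for any meson flux. The numbers in the second rest on a benchmark
flux and acceptance. They follow from elementary quadrature, and no simulation is
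involved.

\subsection{A minimum number of pion pairs}

The kinematics of the signal do not depend on the portal. The boson is emitted
isotropically in the $P$ rest frame with $h=\pm1$. The two helicities do not
interfere, because they accompany different photon states. By Eq.~(\ref{waves})
each gives the same $\sin^2\theta$ distribution of pions. The acceptance is
therefore a function of $m$ and the lifetime $\tau$ alone. Any detector study of
$P\to\gamma\rho'$ can be reused by rescaling its rate.

Let $N_p$ be the number of protons on target, and let $dn_P^X/dE$ be the energy
spectrum of $X$ per proton if every $P$ decayed to $\gamma X$. Let $\epsilon$ be
the acceptance for decays between distances $z_1$ and $z_2$. A boson of energy
$E\gg m$ has decay length $d=c\tau E/m$. Writing
${\cal B}_{\pi\pi}={\cal B}(X\to\pi^+\pi^-)$, we have
$\Gamma_{\pi\pi}={\cal B}_{\pi\pi}\,\hbar c\,E/md$. Other production mechanisms
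can only add events, so that Eq.~(\ref{main}) gives
\begin{eqnarray}
N&\ge&\frac{\pi\hbar c}{2}\,N_p\,{\cal B}_{\pi\pi}^2
\sum_P(1-\zeta)^2\,\frac{b_P}{m}\nonumber\\
&&\times\int dE\,E\,\frac{dn_P^X}{dE}\,\epsilon\,K(d)\,,
\label{yield}
\end{eqnarray}
where
\begin{equation}
K(d)=\frac{e^{-z_1/d}-e^{-z_2/d}}{d}\,.
\end{equation}
No production coupling appears in Eq.~(\ref{yield}). At fixed $z_2/z_1$ the
maximum of $K$ scales as $1/z_1$, which favors a short dump.

As a function of $v=1/d$,
\begin{equation}
\ln K=\ln v-z_1v+\ln\left(1-e^{-(z_2-z_1)v}\right)
\end{equation}
is concave. On any interval of energies $K$ therefore takes its minimum at an
endpoint. We keep only $E_b/6<E<E_b/2$, where $E_b$ is the beam energy, and
replace $K$ by
\begin{equation}
\underline K=\min\{K(d_1),K(3d_1)\}\,,\qquad d_1=\frac{c\tau E_b}{6m}\,.
\end{equation}
The only property of the flux that we then need is the accepted energy carried by
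$X$ in this interval.

\subsection{$\eta$ and $\eta'$ decays at SeaQuest and SHiP}

For the mesons we adopt a scaling spectrum of the type used in
Ref.~\cite{Illana},
\begin{equation}
\frac{dn_P}{dx}=\nu_P\,\frac{(1-x)^5}{x}\,,\qquad x=\frac{E_P}{E_b}\,,
\end{equation}
with $\nu_\eta=0.2$ and $\nu_{\eta'}=0.02$. At 120 GeV the forward hemisphere
corresponds to $x\gtrsim0.05$ and contains $0.95\,\nu_P$ mesons. This is about
half of the total multiplicities, 0.4 and 0.04, reported in Ref.~\cite{BGST}. We
ignore secondary collisions and use the same spectrum at 400 GeV.

We assume $\epsilon=1/2$ in the chosen energy interval. For orientation, the
SeaQuest analysis magnet displaces a 10 GeV pion by some 0.3 m at the
$2\times2$ m$^2$ downstream tracker~\cite{BGST}. The transverse momenta from
production and decay have comparable effects.

The ratio $y=E/E_P$ is uniformly distributed between $r=m^2/M_P^2$ and 1. The
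energy per proton in our interval is thus $E_b\nu_PJ(r)/6$, with
\begin{equation}
J(r)=\int_r^1\frac{y\,dy}{1-r}
\left[\Big(1-\frac{1}{6y}\Big)_+^6-\Big(1-\frac{1}{2y}\Big)_+^6\right]
\end{equation}
and $(t)_+=\max(t,0)$. For example, $J=0.179$ for the $\eta$ at 400 MeV, and
$J=0.201$ for the $\eta'$ at 750 MeV. Equation~(\ref{yield}) becomes
\begin{eqnarray}
N&\ge&{\cal N}\,{\cal B}_{\pi\pi}^2\,(1-\zeta)^2\,W(m)\,\underline K\,,
\label{final}\\
W(m)&=&\sum_P\nu_P\,J(r)\,\frac{b_P(m)}{m}\,,\quad
{\cal N}=\frac{\pi\hbar c}{12}\,\epsilon\,N_pE_b\,,\nonumber
\end{eqnarray}
where we use a common $\zeta$ for simplicity.

For SeaQuest we take $E_b=120$ GeV and the high-luminosity exposure of
Ref.~\cite{BGST}, $N_p=10^{20}$, so that ${\cal N}=3.1\times10^5$ GeV$^2\,$m. We
consider two of the decay regions defined there, 5--6 m and 5--9 m. The maxima of
$\underline K$ over $\tau$ are 0.0134 and 0.0353 m$^{-1}$, reached at $d_1=1.65$
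and 2.0 m. For SHiP we take $E_b=400$ GeV, $N_p=6\times10^{20}$, and a decay
region of 33--83 m~\cite{SHiP,Climescu}. Then ${\cal N}=6.2\times10^6$
GeV$^2\,$m, and the maximum of $\underline K$ is 0.0071 m$^{-1}$, at $d_1=15$ m.

\begin{table*}
\caption{\label{tab}The SM spectra and the minimum signal of Eq.~(\ref{final}),
for ${\cal B}_{\pi\pi}=1$ and $\zeta=0$. $N_*$ is the value of the lower bound at
the most favorable lifetime. Each range of $c\tau$ is that in which the lower
bound exceeds ten events. The yields scale as
$N_p\,\epsilon\,\nu_P\,{\cal B}_{\pi\pi}^2(1-\zeta)^2$.}
\begin{ruledtabular}
\begin{tabular}{ccccccccc}
&&&&SeaQuest, 5--6 m&\multicolumn{2}{c}{SeaQuest, 5--9 m}&\multicolumn{2}{c}{SHiP}\\
$m$ (MeV)&$b_\eta$ (GeV$^{-1}$)&$b_{\eta'}$ (GeV$^{-1}$)&$10^3\,W$ (GeV$^{-2}$)
&$N_*$&$N_*$&$c\tau$ (cm)&$N_*$&$c\tau$ (cm)\\
\hline
300&0.035&0.002&3.0&12&32&1.8--7.6&130&2.6--40\\
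350&0.19&0.017&16&66&170&1.4--23&700&2.3--110\\
400&0.30&0.045&27&110&290&1.5--36&1200&2.4--170\\
450&0.26&0.092&26&100&280&1.6--39&1100&2.7--190\\
500&0.081&0.17&9.5&39&100&2.2--25&420&3.5--120\\
550&---&0.29&1.4&6&15&4.3--8.1&61&5.7--48\\
600&---&0.48&2.3&10&25&3.8--13&100&5.5--71\\
650&---&0.81&4.0&17&44&3.5--20&180&5.3--100\\
700&---&1.4&6.9&29&76&3.3--29&310&5.2--150\\
750&---&1.7&8.9&37&97&3.3--36&390&5.3--180\\
800&---&0.78&4.4&18&48&4.1--26&190&6.4--130\\
850&---&0.17&1.0&4&11&7.8--9.6&46&9.5--63\\
\end{tabular}
\end{ruledtabular}
\end{table*}

Table~\ref{tab} shows the results, with the ten-event criterion of
Refs.~\cite{GHT,BGST}. At SeaQuest the longer decay region has a window of
lifetimes at every mass from 300 to 850 MeV, though the windows near 550 and 850
MeV are marginal. At 400 MeV the window corresponds to
$8\times10^{-7}\lesssim g\lesssim4\times10^{-6}$. At SHiP the interval
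$10\lesssim c\tau\lesssim40$ cm is covered throughout this mass range. The
$\eta'$ carries the search beyond $M_\eta$, where the $\rho'$ projection of
Ref.~\cite{GHT} necessarily ends.

Invisible decays enter only through ${\cal B}_{\pi\pi}^2$. A window remains as
long as ${\cal B}_{\pi\pi}(1-\zeta)>(10/N_*)^{1/2}$. At 400 MeV this permits an
invisible fraction of about 80\% at SeaQuest and 90\% at SHiP.

The minimum signal does require a large exposure. With $1.44\times10^{18}$
protons, the first-phase value of Ref.~\cite{BGST}, Eq.~(\ref{final}) guarantees
no more than four events. It also requires pion detection and the control of
neutral kaon backgrounds, which we have not evaluated. Reference~\cite{BGST}
estimates that each added meter of iron lowers the kaon flux by two orders of
magnitude. Moving the decay region from 5--9 m to 8--12 m, at fixed acceptance,
lowers the maximum of $\underline K$ to 0.017 m$^{-1}$. Three more meters of
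shielding would thus cost only a factor of two in signal.

\section{Summary and Outlook}

We have shown that a long-lived, spin-one boson that decays to $\pi^+\pi^-$ must
be produced in radiative $\eta$ or $\eta'$ decays, whenever these are
kinematically allowed and $\zeta<1$. The minimum rate is fixed by its partial
width and a measured SM spectrum, and there are theories that attain it. Since
the decay kinematics are universal as well, a pion pair search can report an
exclusion in mass, lifetime, and branching ratio without choosing a portal. Our
benchmark estimates indicate that SHiP, and SeaQuest at high luminosity, would
reach this minimum from 300 to 850 MeV.

In a specified model the rate is usually much larger, as Eq.~(\ref{ratio})
illustrates, and $\omega$ decays and proton bremsstrahlung can add to it. The
dedicated projections remain the appropriate ones for those models.
Equation~(\ref{yield}) gives the part of the reach that survives when the model
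is unknown.

The argument does not cover scalars, which cannot be emitted with a photon by a
spinless parent. The natural sources, $\eta\to\pi^0X$ and $\eta'\to\eta X$, have
a strongly interacting spectator, so that the connected terms in
Eq.~(\ref{split}) need not be small. A three-body dispersive treatment of those
terms might yield a similar bound.

\end{document}
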